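\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem*{propA}{Proposition A}
\newtheorem*{propB}{Proposition B}
\newtheorem*{propone}{Property 1}
\newtheorem*{proptwo}{Property 2}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}

\title{A H\'enon map of degree four with a wandering Fatou component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a polynomial automorphism of $\C^2$ of degree $4$ can have a wandering Fatou component, which answers a question of Berger and Biebler. In every degree $d\ge4$, such maps are dense in a non-empty open set of real H\'enon maps. The proof unfolds four homoclinic tangencies with four parameters, where five were needed before.
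\end{abstract}

\section{Introduction}

Every Fatou component of a rational function is eventually periodic \cite{Sullivan}. This fails for polynomial maps of $\C^2$, by a theorem of Astorg, Buff, Dujardin, Peters and Raissy \cite{ABDPR}. Hahn and Peters \cite{HP} turned those examples into polynomial automorphisms of $\C^4$, leaving dimensions $2$ and $3$ open. Berger and Biebler \cite{BB} then found wandering components for H\'enon maps of $\C^2$ of degree $6$; see also the recent survey \cite{Berger}. They point out that their criterion applies in degree $5$ as well, and they ask: \emph{can a polynomial automorphism of $\C^2$ of degree at most $4$ have a wandering Fatou component?}

The difficulty is a shortage of parameters. The H\'enon maps
\begin{equation}\label{eq:H}
H_t(z,w)=(f(z)-\delta w,\;z),\qquad f(z)=z^d+f_{d-2}z^{d-2}+\dots+f_0,
\end{equation}
depend on $t=(f_0,\dots,f_{d-2},\delta)\in\C^d$. The criterion of \cite{BB} asks for five homoclinic tangencies that unfold independently, and this is impossible when $d=4$. We prove that the answer is nevertheless positive.

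\begin{theorem}\label{thm:main}
Let $d\ge4$. There is a non-empty open set $\mathcal T\subset\mathbb R^{d-1}\times(0,1)$ such that, for a dense set of $t\in\mathcal T$, the automorphism $H_t$ of $\C^2$ has a wandering Fatou component $\Omega$. The component meets $\mathbb R^2$, its points have bounded forward orbits, and $\operatorname{diam}H_t^n(K)\to0$ for every compact $K\subset\Omega$.
\end{theorem}

The general scheme is due to Colli and Vargas \cite{CV}. It was developed by Kiriki and Soma \cite{KS}, and carried out inside finite-dimensional families in \cite{BB}. A small domain follows longer and longer hyperbolic orbit segments, and between two segments it is contracted by passing through a fold. The $n$-th passage imposes an equation on the parameter. As in \cite{BB}, the lengths of the segments grow geometrically, and each equation can be released after four steps.

Four equations are thus in force at any time, and for $d=4$ they use up all the parameters. However, the tangency for passage $n+1$ must be chosen before the equation of passage $n$ can be solved, and it must survive the resulting change of parameter. This is a fifth equation. Our new idea is to choose this tangency extremely close to the one used at passage $n-3$, whose equation is still in force. The two equations then have almost the same gradient, and the fifth follows from the other four to the precision required.

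This requires tangencies that are robust uniformly at all scales. We obtain them by Newhouse's method \cite{Newhouse,PT}, that is, by renormalizing near a tangency to the map $Z^2-2$. In place of thickness we use a covering property, in the spirit of \cite{BD,MY}. Orbit segments are described by the crossed maps of \cite{HOV,PY}. We prove the versions of these tools that we need.

We note that wandering domains have been ruled out for some classes of H\'enon maps \cite{LP,Ou}.

\medskip
Degrees $2$ and $3$ remain open. With $k$ parameters and growth rate $\beta$, the scheme requires $\beta^k(2-\beta)>2$, and as observed in \cite{BB} this has no solution for $k\le3$.

\section{Preliminaries and outline of the paper}

Let $T_d$ be the Chebyshev polynomial, $T_d(2\cos s)=2\cos ds$, and put
$$
\mathbb V=\{|z|<4,\ |w|<4\},\qquad D=\{|x|<0.9\},\qquad D'=\{|x|\le0.8\},\qquad \varepsilon=10^{-3}.
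$$
All parameters lie near $(f,\delta)=(T_d,0)$, and we fix $M\ge2$ with $\|DH_t\|\le M$ on $\mathbb V$ for all of them. Except at the start of Section \ref{sec:four}, they lie in a small complex neighborhood of a real parameter with $0<\delta<M^{-1000}$. All maps depend holomorphically on $t$ and commute with complex conjugation. We usually suppress $t$.

\subsection{Transitions and words}

\begin{definition}
A \emph{box} is a holomorphic embedding in $\mathbb V$ of $W\times D$, where $W\subset\C$ is a domain. A \emph{transition} $c$ of duration $|c|\ge0$, from a box $W\times D$ to a box $W'\times D$, is a pair of holomorphic functions
$$X_c:W'\times D\to W,\qquad Y_c:W'\times D\to D'$$
such that $H^{|c|}$ sends the point $(X_c(x,y),y)$ of the first box to the point $(x,Y_c(x,y))$ of the second, along an orbit in $\mathbb V$.
\end{definition}

Consecutive transitions $c,c'$ can be concatenated:
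\begin{equation}\label{eq:comp}
X_{cc'}(x,y)=X_c(x_1,y),\quad Y_{cc'}(x,y)=Y_{c'}(x,y_1),\quad\text{where } x_1=X_{c'}(x,y_1),\ y_1=Y_c(x_1,y).
\end{equation}
Indeed, $y_1$ is the unique fixed point of a holomorphic map $D\to D'$.

Two boxes $\cB$ and $\cR$ will play a special role. For these $W=D$, and the embeddings extend to a neighborhood of the closed bidisk. A \emph{word} is a transition that starts and ends in one of these boxes and for which $X_c$ takes values in $D'$.

\begin{lemma}\label{lem:words}
There are an absolute constant $C_0\ge1$ and a constant $C$, depending only on the boxes, such that the following hold for all words, all $x,\tilde x\in D'$ and all $y\in D$.
\begin{enumerate}[(i)]
\item $|X_c(x,y)-X_c(\tilde x,y)|$ lies between $C_0^{\pm1}|x-\tilde x|\,|\partial_xX_c(0,y)|$. The same holds for $Y_c$ with the variables exchanged.
\item $|\partial_xX_c|\ge M^{-|c|}/C$ and $|\partial_yY_c|\le CM^{-1000|c|}$.
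\item If $c'$ is a concatenation of $j$ words, then
$$M^{-|c'|}/C\le|\partial_xX_{cc'}(x,y)|\,/\,|\partial_xX_c(0,y)|\le C(8/9)^j.$$
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $X_c(\cdot,y)$ and $Y_c(x,\cdot)$ are injective, so (i) is Koebe's distortion theorem. In box coordinates $H^{|c|}$ has derivative $O(M^{|c|})$, and its Jacobian $\partial_yY_c/\partial_xX_c$ is $O(|\delta|^{|c|})$. This gives (ii).

For (iii) we estimate $\partial x_1/\partial x$ in \eqref{eq:comp}. The curve $x_1\mapsto(x_1,Y_c(x_1,y))$ has bounded slope over $D'$, and $x$ is the first coordinate of its image under $H^{|c'|}$. This gives the lower bound. The map $x\mapsto x_1$ is a composition of $j$ holomorphic maps $D\to D'$, so the upper bound follows from the Schwarz lemma.
\end{proof}

We will often use Harnack's inequality in the following form. If $h$ is holomorphic, has no zeros and satisfies $|h|\le C$, then $|dh/h|=O(\log(2C/|h|))$ on compact sets. In particular, for $p,p'$ in a small enough polydisk, whose size depends only on the domain of $h$,
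\begin{equation}\label{eq:harnack}
|h(p)|^{1+\varepsilon}/C'\le|h(p')|\le C'|h(p)|^{1-\varepsilon},
\end{equation}
with $C'$ depending only on $C$. This applies to $h=\partial_xX_c$, as a function of $(x,y,t)$.

\subsection{Horseshoes and folds}

The box $\cB$ will be centered at a saddle fixed point $q$, with local unstable manifold $\{y=0\}$ and local stable manifold $\{x=0\}$. A \emph{horseshoe} consists of two words $\mathtt0,\mathtt1$ from $\cB$ to itself such that $X_{\mathtt0}(0,y)=Y_{\mathtt0}(x,0)=0$ and the ranges of $Y_{\mathtt0}$ and $Y_{\mathtt1}$ are at positive distance. By the Schwarz lemma, $X_{\mathtt0^j}$ and $Y_{\mathtt0^j}$ tend uniformly to $0$.

A \emph{past} is a sequence $\pi=\dots\pi_2\pi_1$ of the symbols $\mathtt0,\mathtt1$. By Lemma \ref{lem:words}(ii) it defines a function $U_\pi(x)=\lim_j Y_{\pi_j\dots\pi_1}(x,0)$ on $D'$.

\begin{lemma}\label{lem:spread}
Let $\pi^j$ be obtained from $\pi$ by changing $\pi_j$, and put $d_j=U_{\pi^j}-U_\pi$. There is $\theta\in(0,1)$, depending only on the horseshoe, such that $|d_1|\ge\theta$ and $|d_{j+1}|\ge\theta|d_j|$ on $D'$. Moreover $d_j\to0$ uniformly.
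\end{lemma}

\begin{proof}
Let $v=\pi_{j-1}\dots\pi_1$. Then $d_j(x)=Y_v(x,\tilde y)-Y_v(x,y)$, where $y,\tilde y\in D'$ and $|y-\tilde y|$ is bounded below. Hence $|d_j(x)|$ is comparable to $|\partial_yY_v(x,0)|$. Placing one more symbol in front of $v$ divides this quantity by at most a constant. This follows as in Lemma \ref{lem:words}(iii), with $H^{-1}$ in place of $H$.
\end{proof}

A \emph{fold} is an iterate $G=(A,B)$ of $H$, written in the coordinates of $\cB$ near a real point $(\bar x,0)$, whose intermediate iterates lie in $\mathbb V$. We require that, for some real parameter $t^0$,
$$G(\bar x,0)=(0,\bar y),\qquad \partial_xA(\bar x,0)=0,\qquad\partial_x^2A(\bar x,0)\ne0,\qquad 0<|\bar x|,|\bar y|<0.8.$$
Then $\partial_yA(\bar x,0)\neq0$. Fix $r>0$ so small that \eqref{eq:harnack} is available on $D(\bar x,r)$ and $D(\bar y,r)$. We consider graphs $y=U(x)$ and $x=S(y)$ over these two disks, with the supremum norm. If $U,S$ are small and $t$ is near $t^0$, the function
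$$\Phi_{U,S}(x)=A(x,U(x))-S\big(B(x,U(x))\big)$$
has a single critical point $\xi=\xi(U,S)$ near $\bar x$, and it is non-degenerate. We put
$$\Delta(U,S)=\Phi_{U,S}(\xi),\qquad\eta=B(\xi,U(\xi)).$$
Both $\xi$ and $\Delta$ are bounded holomorphic functions of $(U,S,t)$. After shrinking their domain they are therefore Lipschitz, and
\begin{equation}\label{eq:taylor}
\Delta(U+\hat U,S+\hat S)=\Delta(U,S)+\kappa\,\hat U(\xi)-\hat S(\eta)+O(\|\hat U\|^2+\|\hat S\|^2).
\end{equation}
Here $\kappa=\partial_yA-S'(\eta)\partial_yB$ is bounded away from $0$ and $\infty$. For real data, $\Delta$ is the extremal value of $\Phi_{U,S}$ on a real interval. So $\Delta$ \emph{decreases strictly when $S$ increases strictly on the real axis}.

\subsection{The two main propositions}

\begin{definition}\label{def:good}
A real parameter $t^1$ is \emph{good} if the following objects are defined for $t$ in a complex neighborhood of $t^1$.
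\begin{enumerate}[(G1)]
\item A horseshoe in $\cB$, and four folds $G_0,\dots,G_3$ with data $\bar x_i,\bar y_i,\Delta_i$. We put $g=\theta/(24C_0^2)$.
\item A word $e$ from $\cR$ to $\cB$, and finitely many words from $\cR$ to itself, called \emph{letters}. For real $t$ and real $x$ with $g\le|x|\le0.45$, there must be a letter $k$ such that $x$ lies strictly between $X_k(-0.4,y)$ and $X_k(0.4,\tilde y)$ for all real $y,\tilde y$.
\item For each $i$, a past $\bar\pi_i$ and words $e_{i,m}$ from $\cB$ to $\cR$ such that $X_{e_{i,m}}(x,y)$ converges uniformly in $(x,y,t)$, as $m\to\infty$, to a function $\bar S_i(y)$. The four functions $t\mapsto\Delta_i(U_{\bar\pi_i},\bar S_i)$ must be defined, vanish at $t^1$, and have linearly independent differentials there.
\end{enumerate}
\end{definition}

\begin{propA}
Every neighborhood of a good parameter contains a non-empty open set $\mathcal T$ of real parameters for which the conclusion of Theorem \ref{thm:main} holds.
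\end{propA}

\begin{propB}
Good parameters exist for every $d\ge4$.
\end{propB}

Together these give Theorem \ref{thm:main}. We prove Proposition B in Section 3. In Section 4 we show that the tangencies at a good parameter are robust at every scale. In Section 5 we use this to prove Proposition A.

\section{Four tangencies, renormalization and the proof of Proposition B}

\subsection{Four homoclinic tangencies}\label{sec:four}

We start near $t^c=(T_d,0)$, allowing $\delta=0$. Away from the critical points, the relation $H(z,w)=(z',w')$ can be solved as $z=w'=f^{-1}(z'+\delta w)$, which is holomorphic across $\delta=0$.

Near a repelling fixed point of $T_d$, iterating this contraction gives the local stable manifold as a graph $z=S(w)$ over $|w|<4$, and the local unstable manifold as a graph $w=U(z)$. Both are holomorphic in $t$ near $t^c$. Successive pullbacks of a nearby vertical graph converge to $S$, uniformly in $(w,t)$. Along a finite orbit of $T_d$ without critical points, vertical graphs can be pulled back and horizontal graphs pushed forward. For $\delta=0$ the function $S$ is constant and $U$ is a branch of $f^{-1}$.

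Let $q$ be the continuation of the fixed point $q_0=2\cos(2\pi/(d+1))$, whose multiplier is $-d$. For small $\delta>0$ it is a saddle with eigenvalues $\lambda<-3$ and $\mu=\delta/\lambda<0$. The interval $(-2,2)$ contains no critical value of $T_d$, and it is attracted to $q_0$ by the inverse branch fixing $q_0$. So for each $z_0\in(-2,2)$ and each preimage $w_0$ of $z_0$, the manifold $W^u(q)$ contains a horizontal graph that passes through $(z_0,w_0)$ when $t=t^c$. Each iterated preimage of $q_0$ gives a vertical graph in $W^s(q)$. Taking for $z_0\ne q_0$ a preimage of $q_0$, we obtain a transverse homoclinic point.

Consider the critical points
$$\omega_0=\omega_1=2\cos(2\pi/d),\qquad\omega_2=2\cos(\pi/d),\qquad\omega_3=2\cos(3\pi/d).$$
Choose preimages $w_i$ of $\omega_i$ with $w_0<w_1$, and let $U_i$ be the graph in $W^u(q)$ through $(\omega_i,w_i)$. The critical values $T_d(\omega_i)=\pm2$ are repelling fixed points or are mapped to one. Let $S_i$ be the corresponding stable graphs, so that $S_0=S_1$. Let $D_i(t)$ be the critical value near $\omega_i$ of
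$$z\mapsto f(z)-\delta U_i(z)-S_i(z).$$

\begin{lemma}
The functions $D_0,\dots,D_3$ vanish at $t^c$ and have independent differentials there.
\end{lemma}

\begin{proof}
The difference $D_0-D_1$ vanishes on $\{\delta=0\}$, and its $\delta$-derivative at $t^c$ is $w_1-w_0>0$. It remains to treat $D_1,D_2,D_3$ on $\{\delta=0\}$, which is a standard transversality computation.

Perturb $T_d$ in the direction of a polynomial $p$ of degree at most $d-2$. Let $\alpha$ be the affine function whose values at $\pm2$ are the velocities of the continuations of these two preperiodic points. Then $R=p+\alpha T_d'-\alpha\circ T_d$ vanishes at $\pm2$. At a critical point $\omega$, the value $R(\omega)$ is the velocity of the critical value relative to the continuation of $T_d(\omega)$. In particular $R(\omega_i)=dD_i(p)$.

Suppose that $R$ vanishes at all $d-1$ critical points. Then $R=0$, because $\deg R\le d$. The coefficients of $z^d$ and $z^{d-1}$ give $\alpha=0$, and so $p=0$. Hence the $d-1$ linear forms $p\mapsto R(\omega)$ are independent.
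\end{proof}

Pull back a vertical graph of $W^s(q)$ repeatedly along the branch fixing $2$. This gives graphs $S^m\subset W^s(q)$ converging to $S_1$. For $\delta=0$ and real $f$ they form a strictly increasing sequence of constants. Replace $S_1$ by $S^m$ and $S_0$ by $S^{m+1}$. Replace $S_2=S_3$ in the same way by graphs of $W^s(q)$ converging to it.

The resulting functions $D_i^m$ converge uniformly to $D_i$. They therefore have common real zeros that tend to $t^c$, at which their differentials are independent. At these zeros $\delta>0$, since $D_0^m-D_1^m$ is negative for $\delta=0$ and increasing in $\delta$. We fix such a zero $t^0$ with $\delta<M^{-1000}$. At $t^0$ the saddle $q$ has four quadratic homoclinic tangencies.

Choose the box $\cB$ at $q$ so small that $H$ itself is a word $h$, with $|\mu|^{1.1}\le|Y_h(x,y)/y|\le|\mu|^{0.9}$. The transverse homoclinic orbit leads from a point $(x_*,0)$ to a point $(0,y_*)$, with $0<|x_*|,|y_*|<0.8$. By transversality this excursion has a crossed form $(X,Y)$ for small values of $x$ and $y$.

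For large $n$, let $\mathtt1$ be the excursion preceded and followed by $h^n$, and let $\mathtt0=h^{2n+1}$. Then $|Y_{\mathtt1}|\ge|\mu|^{1.1n}/C$ and $|Y_{\mathtt0}|\le|\mu|^{1.8n}$, so these words form a horseshoe. Since $\lambda,\mu<0$, at real points we have
\begin{equation}\label{eq:signs}
\partial_xX_{\mathtt0}<0,\qquad\partial_yY_{\mathtt0}<0.
\end{equation}

The four tangencies give four folds. By starting earlier on its orbit, we can make $|\bar x_0|$ as small as we like. Both $\Delta_i(0,0)$ and $D_i^m$ are critical values of a defining function of $W^s(q)$ restricted to $W^u(q)$. Their differentials at $t^0$ therefore agree up to a non-zero factor. So we can take real analytic coordinates $\tau$ on parameter space, centered at $t^0$, with
$$\tau_i=\Delta_i(0,0),\qquad i=0,\dots,3.$$
This provides (G1) and fixes $g$.

\subsection{Renormalization at the fold $G_0$}

Let $c=\mathtt0^N$. In the rest of this section, $o(1)$ refers to $N\to\infty$. With derivatives taken at $t^0$, put
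$$\sigma=\partial_xX_c(\bar x_0,\bar y_0),\qquad\kappa_2=\tfrac12\partial_x^2A_0(\bar x_0,0),\qquad\ell=\sigma/\kappa_2,\qquad\nu=\sigma\ell=\kappa_2\ell^2.$$
By \eqref{eq:signs} we can fix the parity of $N$ so that $\ell\bar x_0<0$. Define two functions of $t$ by
$$\xi^*=\xi\big(0,X_c(\bar x_0,\cdot)\big),\qquad a=\Delta_0\big(0,X_c(\xi^*,\cdot)\big)/\nu .$$

On a fixed polydisk around $t^0$, the inequality \eqref{eq:harnack} gives $\|X_c(x,\cdot)\|=O(|\sigma|^{1-\varepsilon})$ for $x\in D'$. Hence $\nu a=\tau_0+O(|\sigma|^{1-\varepsilon})$. It follows that the set
$$Q_N=\{t:\ |\tau|<|\sigma|^{2/3},\ |a+2|<1/10\}$$
meets the $\tau_0$-axis in a disk on which $a$ is a coordinate, with range $\{|a+2|<1/10\}$. On $Q_N$ we have $\xi^*=\bar x_0+O(|\sigma|^{2/3})$. We use boxes inside $\cB$ with coordinates $(Z,v)$ given by
$$x=\xi^*+\ell Z,\qquad y=\sigma^4v,\qquad v\in D.$$

\begin{lemma}\label{lem:return}
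Let $t\in Q_N$, $v\in D$ and $|\ell Z'|\le2|\bar x_0|$. Put $U\equiv\sigma^4v$ and $S=X_c(\xi^*+\ell Z',\cdot)$. Then
$$\frac{\Delta_0(U,S)}{\nu}=a-(1+E)Z'+o(1),\qquad\frac{\xi(U,S)-\xi^*}{\ell}=o\big(1+|Z'|^{1/2}\big),$$
where $|E|\le1/100$, and $E=o(1)$ if $Z'$ stays bounded.
\end{lemma}

\begin{proof}
Apply \eqref{eq:taylor} at $(0,X_c(\xi^*,\cdot))$, where $\eta=\bar y_0+O(|\sigma|^{2/3})$. The increment $\hat S=S-X_c(\xi^*,\cdot)$ has norm $O(|\sigma|^{2-\varepsilon}|Z'|)$. Since $Z'=O(1/|\sigma|)$, we get $\|\hat S\|^2=o(|\nu Z'|)$.

By Harnack's inequality in $(y,t)$ and Koebe's theorem in $x$,
$$\partial_xX_c(x,\eta)=\sigma\big(1+o(1)+O(|x-\bar x_0|)\big),$$
with an absolute constant in the last term. For $|\bar x_0|$ small this gives the first formula. The second follows from the Lipschitz property of $\xi$, because
$\|S-X_c(\bar x_0,\cdot)\|=O\big(|\sigma|^{1-\varepsilon}(|\sigma|^{2/3}+|\sigma Z'|)\big)$.
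\end{proof}

By Lemma \ref{lem:words}(ii) we have $Y_c=O(|\sigma|^{1000})$. So $c$ is a transition from $\cB$ to the new boxes.

Now apply $G_0$ followed by $c$ to a point $(Z,v)$. The result is $(Z',v')$, with $v'=o(1)$, when $\Phi_{U,S}(\xi^*+\ell Z)=0$. By the Morse lemma, $\Phi_{U,S}=\Delta_0+\kappa_2\psi^2$ with $\psi(x)=(x-\xi(U,S))(1+o(1))$ for $x=\bar x_0+o(1)$. Wherever $-\Delta_0/\nu\notin(-\infty,0]$, the equation thus has two holomorphic solutions
$$Z=h_\pm(Z',v)=\pm(1+o(1))\sqrt{(1+E)Z'-a+o(1)}+o\big(1+|Z'|^{1/2}\big).$$
Each defines a transition, which we also denote by $h_\pm$. They have the following properties.

\begin{enumerate}[(a)]
\item On compact subsets of $\{Z'-a\notin(-\infty,0]\}$ we have $h_\pm=\pm\sqrt{Z'-a}+o(1)$.
\item Let $W=\{\Re Z'>1,\ |\ell Z'|<2|\bar x_0|\}$. There $h_+$ differs from $\sqrt{Z'-a}$ by a relative error of at most $1/50$. Hence $h_+(W\times D)\subset W$ and $|h_+|\le2|Z'|^{1/2}$.
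\item Let $Z_*(a)=(1+\sqrt{1-4a})/2$. Sufficiently many successive applications of $h_+$, with arbitrary values of $v$, bring all of $W$ to within $o(1)$ of $Z_*(a)$. Indeed, by (b) the points reach $\{|Z|\le5\}$ and stay there. On that part of $W$, (a) gives $|h_+-Z_*|\le|Z'-Z_*|/3+o(1)$.
\end{enumerate}

\subsection{The letters}

The function $\varphi(x)=2\sin(\pi x/2)$ is univalent on the unit disk and omits $(-\infty,-2]$. It conjugates the maps $x\mapsto\pm(1+x)/2$ to $Z\mapsto\pm\sqrt{Z+2}$. Let $\cR$ be the box with coordinates $(x,v)\in D\times D$, where $Z=\varphi(x)$.

The two affine maps are the inverse branches of $\Lambda(x)=2|x|-1$. Every real $x$ with $0<|x|<1$ has an iterate $\Lambda^n(x)\in[-\frac13,\frac13]$ with $n\ge1$. This is because $\Lambda$ doubles $1-|x|$ as long as $|x|>\frac23$, and sends $\{\frac13\le|x|\le\frac23\}$ into $[-\frac13,\frac13]$. If $0<|x|\le0.45$ then $\Lambda(x)\neq0$, so we can take $n\ge2$. The inverse branch of $\Lambda^n$ through $x$ then maps $\overline D$ into the disk of radius $0.45+(0.9+\frac13)/4<0.76$.

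By compactness, the images of $(-0.35,0.35)$ under finitely many such branches cover $\{g\le|x|\le0.45\}$. Choose $\varrho\in(0,1/10)$ small enough, and restrict to $|a+2|<\varrho$ and large $N$. By (a), the corresponding concatenations of $h_+$ and $h_-$ are words from $\cR$ to itself whose functions $X_k$ are as close as we wish to these branches. They have the covering property in (G2).

\subsection{Proof of Proposition B}

\subsubsection*{Step 1: the words $e_{i,m}$}

Two applications of $h_+$ send $\varphi(D)$ into $W$. So $e_{0,m}=c\,h_-h_+^m$ is a word from $\cB$ to $\cR$. By (a), $h_+$ maps the disk $D(2,\frac12)$ into $D(2,\frac14)$ for every $v$. By (c) and the Schwarz lemma, $X_{e_{0,m}}$ therefore converges uniformly as $m\to\infty$. The limit is
$$\bar S_0(y)=X_c(\xi^*+\ell Z(y),y),\qquad Z(y)=-Z_*(a)+o(1).$$
The proof of Lemma \ref{lem:return} applies equally when $Z'$ is a bounded holomorphic function of $y$, which is then evaluated at $\eta$. Thus
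\begin{equation}\label{eq:S0}
\Delta_0(0,\bar S_0)/\nu=a+Z_*(a)+o(1).
\end{equation}
For $i=1,2,3$ we take $e_{i,m}=\mathtt0^mc$ and $\bar\pi_i=\dots\mathtt{000}$. Then $\bar S_i=0$ and $\Delta_i(U_{\bar\pi_i},\bar S_i)=\tau_i$.

\subsubsection*{Step 2: the past $\bar\pi_0$}

The function $a+Z_*(a)$ vanishes at $a=-2$ with derivative $2/3$. Fix $s_1\in(0,1/100)$ so small that, for $0<s\le s_1$, the equation $a+Z_*(a)+s=0$ has a simple real root $a_s$ with $|a_s+2|<\varrho/2$.

Apply Lemma \ref{lem:spread} to the past $\dots\mathtt{000}$, so that $d_j=U_{\dots\mathtt{001}\mathtt0^{j-1}}$. By \eqref{eq:signs}, the signs of $d_j$ on the real axis alternate with $j$. Hence there is $j=j(N)$ such that, at $t^0$,
$$\partial_yA_0(\bar x_0,0)\,d_j(\bar x_0)/\nu\in[\theta^2s_1,s_1].$$
Along a subsequence of $N$ these numbers converge to some $s>0$. Let $\bar\pi_0$ be the past with $U_{\bar\pi_0}=d_j$.

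By \eqref{eq:harnack}, $\|d_j\|=O(|\sigma|^{2-2\varepsilon})$ on a fixed polydisk around $t^0$. So $d_j$ changes by $o(\nu)$ when $(x,t)$ moves by $O(|\sigma|^{2/3})$. From \eqref{eq:taylor} and \eqref{eq:S0} we obtain
$$\Delta_0(U_{\bar\pi_0},\bar S_0)/\nu=a+Z_*(a)+s+o(1).$$
By Hurwitz's theorem, this function has a simple real zero $t^1$ on the $\tau_0$-axis, at which $a=a_s+o(1)$. The functions $\tau_1,\tau_2,\tau_3$ vanish on that axis. This proves (G3).

\subsubsection*{Step 3: the word $e$}

Since $\ell\bar x_0<0$, the point $x=0$ has its $Z$-coordinate in $W$. So for large $j$ the word $\mathtt0^j$, with its starting point read in the coordinates $(Z,v)$, is a transition from the box $W\times D$ to $\cB$. Put
$$e=h_+h_-h_+^m\,\mathtt0^j,$$
with $m$ large. By (c) and (a), the $Z$-coordinate at the start of $h_-$ is $-Z_*(a)+o(1)$. For $t$ near $t^1$, the number $-Z_*(a)-a$ is close to $s>0$. So the first transition $h_+$ is defined, and its value is close to $\sqrt s$, which is an interior point of $\varphi(D')$. Thus $e$ is a word from $\cR$ to $\cB$. Fixing a large $N$ completes the proof. \hfill$\square$

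\section{Robust tangencies}

\subsection{Notation}

Let $t^1$ be good. We now take real linear coordinates $\tau$ centered at $t^1$ in which the differentials in (G3) are $d\tau_0,\dots,d\tau_3$. Choose a polydisk $\cP$ around $t^1$ on which \eqref{eq:harnack} is available. From now on, norms include the supremum over $t\in\cP$.

By Cauchy's estimates there are a polydisk $\cP_1\Subset\cP$ around $t^1$ and $\rho>0$ with the following property. If $U_i,S_i$ are within $2\rho$ of $U_{\bar\pi_i},\bar S_i$, then $\Delta_i(U_i,S_i)$ is defined, and
\begin{equation}\label{eq:jac}
\Big\|\Big(\frac{\partial\Delta_i(U_i,S_i)}{\partial\tau_j}\Big)_{0\le i,j\le3}-\mathrm{Id}\Big\|\le\frac12\qquad\text{on }\cP_1.
\end{equation}

A \emph{pair of type $i$} consists of a past $\pi$ and a word $u$ from $\cB$ to $\cR$ whose \emph{graphs}, $U_\pi$ and $X_u(x,\cdot)$ for $x\in D'$, are within $\rho$ of $U_{\bar\pi_i}$ and $\bar S_i$. Let $\sigma(u)$ be the value of $|\partial_xX_u(0,\bar y_i)|$ at $t^1$. On $D'\times D(\bar y_i,r)\times\cP$ we have
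\begin{equation}\label{eq:sigma}
\sigma(u)^{1+\varepsilon}/C\le|\partial_xX_u|\le C\sigma(u)^{1-\varepsilon}.
\end{equation}

For real $t$, the function $x\mapsto\Delta_i(U_\pi,X_u(x,\cdot))$ is strictly monotone on $[-0.8,0.8]$. We call the pair \emph{tight} at $t$ if this function has a zero in $[-0.4,0.4]$, and \emph{loose} if it has a zero in $[-0.45,0.45]$.

The next two statements hold when $\sigma=\sigma(u)$ is small enough, for real $t,t'\in\cP_1$ and pairs whose graphs are within $\rho/2$ of $U_{\bar\pi_i},\bar S_i$.

\begin{propone}
If $(\pi,u)$ is tight at $t$ and $|t'-t|\le\sigma^{1+2\varepsilon}$, then $(\pi,u)$ is loose at $t'$.
\end{propone}

\begin{proptwo}
If $(\pi,u)$ is loose at $t$, then there are a letter $k$ and a past $\pi'$ such that $(\pi',uk)$ is tight at $t$ and $\|U_{\pi'}-U_\pi\|\le C\sigma^{1-2\varepsilon}$.
\end{proptwo}

\subsection{Proofs}

\noindent{\bf Proof of Property 1:} By \eqref{eq:taylor}, \eqref{eq:sigma} and Lemma \ref{lem:words}(i), the values of our function at $x=\pm0.45$ have modulus at least $\sigma^{1+\varepsilon}/C-C\sigma^{2-2\varepsilon}$. They have opposite signs. They are uniformly Lipschitz in $t$, so the signs are the same at $t'$. \hfill$\square$

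\medskip
\noindent{\bf Proof of Property 2:} Let $x\in[-0.45,0.45]$ be the zero.

\smallskip
\noindent{\bf Case 1:} $|x|\ge g$. Take $\pi'=\pi$ and the letter $k$ given by (G2). By \eqref{eq:comp}, the two graphs $X_{uk}(\pm0.4,\cdot)$ lie strictly on opposite sides of $X_u(x,\cdot)$ over the real axis. Since $\Delta_i$ is monotone in $S$, the pair $(\pi,uk)$ is tight.

\smallskip
\noindent{\bf Case 2:} $|x|<g$. Let $\xi,\eta,\kappa$ be as in \eqref{eq:taylor} for the graphs $U_\pi$ and $X_u(x,\cdot)$ at the parameter $t$. Put $s=|\partial_xX_u(0,\eta)|$. By Lemma \ref{lem:spread} there is $j$ with
$$4C_0gs\le|\kappa\,d_j(\xi)|\le4C_0gs/\theta=s/(6C_0).$$
Put $\pi'=\pi^j$. Since $d_j$ has no zeros, \eqref{eq:harnack} and \eqref{eq:sigma} give $\|d_j\|\le C\sigma^{1-2\varepsilon}$. For real $\tilde x\in D'$ it follows that
$$\Delta_i(U_{\pi'},X_u(\tilde x,\cdot))=\kappa\,d_j(\xi)-\big[X_u(\tilde x,\eta)-X_u(x,\eta)\big]+O(\sigma^{2-4\varepsilon}).$$
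The error term is $o(s)$ as $\sigma\to0$.

For $|\tilde x|\le g$ the bracket has modulus at most $2C_0gs$, so the left side does not vanish. At $\tilde x=\pm0.4$ the bracket takes opposite signs and has modulus at least $s/(3C_0)$. The left side therefore has a zero with $g<|\tilde x|<0.4$. Now apply Case 1 to $(\pi',u)$. \hfill$\square$

\medskip
We call $(\pi',uk)$ a \emph{refinement} of $(\pi,u)$, and we use the same name for the result of several such steps, possibly performed at different parameters. By Lemma \ref{lem:words}(iii), along a chain of refinements $\sigma$ tends to $0$ geometrically and drops by at most a bounded factor at each step. Summing a geometric series, we find that
\begin{equation}\label{eq:close}
\text{all graphs of all refinements of $(\pi,u)$ are within $C\sigma(u)^{1-2\varepsilon}$ of those of $(\pi,u)$.}
\end{equation}

By (G3), $\sigma(e_{i,m})\to0$ as $m\to\infty$. Moreover, for large $m$ the four functions $\Delta_i(U_{\bar\pi_i},X_{e_{i,m}}(0,\cdot))$ have a common real zero as close to $t^1$ as we wish. Fix a large $m$. Then the four pairs $(\bar\pi_i,e_{i,m})$ are loose at every point of a non-empty open set $\mathcal T\Subset\cP_1$ of real parameters. By \eqref{eq:close}, Properties 1 and 2 apply to all their refinements.

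\section{Selection of the parameter and proof of Proposition A}

\subsection{Notation}

Fix $t^*\in\mathcal T$. We will only vary $\tau_0,\dots,\tau_3$. Put
$$\beta=1.32,\qquad L_n=\beta^n.$$
The value of $\beta$ is chosen so that
\begin{equation}\label{eq:beta}
1.01+\tfrac32\beta<3<\beta^4,\qquad\tfrac34(1+2\varepsilon)<1/\beta,\qquad\beta^4<\beta^3+0.74.
\end{equation}
Here $\beta^3=2.2999\ldots$ and $\beta^4=3.0359\ldots$. Indices of folds are read modulo $4$. We let $n_0$ be a large integer, and constants do not depend on $n$ or $n_0$.

\subsection{Proof of Proposition A}

We first deduce Proposition A from the following statement.

\begin{prop}\label{prop:select}
For large $n_0$ there are a real parameter $t_\infty$ with $|t_\infty-t^*|\le Ce^{-L_{n_0}}$, words $c_n$ from $\cB$ to itself, and real points $\xi_n$, for $n\ge n_0$, with the following properties at $t_\infty$.
\begin{enumerate}[(i)]
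\item The graphs $U_n=Y_{c_n}(\cdot,0)$ and $S_n=X_{c_{n+1}}(\xi_{n+1},\cdot)$ are within $2\rho$ of $U_{\bar\pi_n}$ and $\bar S_n$. They satisfy
$$\xi_n=\xi(U_n,S_n),\qquad|\Delta_n(U_n,S_n)|\le Ce^{-L_{n+4}}.$$
\item The word $c_{n+1}$ contains $\mathtt0^n\mathtt1\mathtt0^n$, and on $D'\times D(\bar y_n,r)$ we have
$$e^{-1.01L_n}\le|\partial_xX_{c_{n+1}}|\le e^{-L_n}.$$
\end{enumerate}
\end{prop}

\noindent{\bf Proof of Proposition A:} Let $t=t_\infty$ and $\gamma_n=e^{-3L_n/2}$, and define
$$\Omega_n=\{(x,y)\in\cB:\ |x-\xi_n|<\gamma_n,\ |y-U_n(x)|<\gamma_n^2\}.$$
Take $(x,y)\in\Omega_n$ and put $(\tilde x,\tilde y)=G_n(x,y)$. Since $\xi_n$ is a critical point and $\beta^4>3$,
$$\tilde x-S_n(\tilde y)=\Phi_{U_n,S_n}(x)+O(\gamma_n^2)=\Delta_n(U_n,S_n)+O(\gamma_n^2)=O(e^{-3L_n}).$$

By Koebe's one-quarter theorem, the image of $D(\xi_{n+1},\gamma_{n+1})$ under $X_{c_{n+1}}(\cdot,\tilde y)$ contains the disk with center $S_n(\tilde y)$ and radius $\frac14e^{-1.01L_n}\gamma_{n+1}=\frac14e^{-2.99L_n}$. Hence $\tilde x=X_{c_{n+1}}(x',\tilde y)$ for some $x'\in D(\xi_{n+1},\gamma_{n+1})$. The word $c_{n+1}$ carries $(\tilde x,\tilde y)$ to $(x',Y_{c_{n+1}}(x',\tilde y))$. By Lemma \ref{lem:words}(ii) and the upper bound in Proposition \ref{prop:select}(ii),
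$$|Y_{c_{n+1}}(x',\tilde y)-U_{n+1}(x')|\le Ce^{-1000L_n}<\gamma_{n+1}^2.$$
So $G_n$ followed by $c_{n+1}$ maps $\Omega_n$ into $\Omega_{n+1}$.

The forward orbit of $\Omega_{n_0}$ thus stays in $\mathbb V$. By Montel's theorem $\Omega_{n_0}$ lies in a Fatou component $\Omega$, and $\Omega$ meets $\mathbb R^2$. The intermediate iterates along $c_{n+1}$ are uniformly bounded holomorphic functions of $(x',\tilde y)\in D\times D$, and both variables range over sets of diameter $O(\gamma_n)$ in $D'$. Therefore $\operatorname{diam}H^j(\Omega_{n_0})\to0$. By the identity theorem, every limit of iterates on $\Omega$ is a finite constant. This gives the statements about bounded orbits and diameters.

It remains to show that $\Omega$ wanders. Let $N_n$ be the time at which the orbit starts the middle symbol of $\mathtt0^n\mathtt1\mathtt0^n$ in $c_{n+1}$. Since $X_{\mathtt0^n}$ and $Y_{\mathtt0^n}$ tend to $0$, the maps $H^{N_n}$ converge on $\Omega_{n_0}$, and hence on $\Omega$, to the point $p=(X_{\mathtt1}(0,0),0)\in W^u(q)$. An iterate of $p$ is $(0,Y_{\mathtt1}(0,0))\ne q$. So $p\neq q$, and $p$ is not periodic. If we had $H^k(\Omega)=\Omega$ for some $k\ge1$, then for $\zeta\in\Omega$ we would get
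$$H^k(p)=\lim H^{N_n}(H^k(\zeta))=p,$$
a contradiction.

Finally, $t_\infty\to t^*$ as $n_0\to\infty$, so these parameters are dense in $\mathcal T$. \hfill$\square$

\subsection{Proof of Proposition \ref{prop:select}}

We construct real parameters $t_n$, with $t_n=t^*$ for $n\le n_0$. For each $n\ge n_0-4$ we also construct a \emph{coarse} pair $(\hat\pi_n,\hat u_n)$ and a \emph{fine} pair $(\pi_n,u_n)$, both of type $n$ modulo $4$. (From here on $\pi_n$ denotes a past, not a symbol.) We require the following.
\begin{itemize}
\item Both pairs are tight at $t_{n-1}$, and up to bounded factors
$$\sigma(\hat u_n)\asymp e^{-3L_n/4},\qquad\sigma(u_n)\asymp e^{-(1+2\varepsilon)L_n}.$$
\item The fine pair $n$ and the coarse pair $n+4$ are both refinements of the coarse pair $n$.
\end{itemize}
For $n\le n_0$ such pairs are obtained by refining the pairs $(\bar\pi_i,e_{i,m})$ at $t^*$. Let $x_n\in[-0.4,0.4]$ be the point for which $\Delta_n(U_{\pi_n},X_{u_n}(x_n,\cdot))$ vanishes at $t_{n-1}$.

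\subsubsection*{Step 1: the words}

Let $v_n$ be the shortest final segment of $\pi_n$ with $M^{-1000|v_n|}\le e^{-2L_n}$. Put
$$c_{n_0}=v_{n_0},\qquad c_{n+1}=u_n\,e\,\mathtt0^n\mathtt1\mathtt0^n\,v_{n+1}\quad(n\ge n_0).$$
By Lemma \ref{lem:words}(ii), the graph $U_n=Y_{c_n}(\cdot,0)$ satisfies
\begin{equation}\label{eq:U}
\|U_n-U_{\pi_n}\|\le Ce^{-2L_n}.
\end{equation}
By Lemma \ref{lem:words}(iii) and \eqref{eq:sigma},
$$C^{-n}e^{-L_{n+1}/500}\,\sigma(u_n)^{1+\varepsilon}\le|\partial_xX_{c_{n+1}}|\le C\sigma(u_n)^{1-\varepsilon}.$$
We have $\beta/500+(1+2\varepsilon)(1+\varepsilon)<1.006$ and $(1+2\varepsilon)(1-\varepsilon)>1$. So assertion (ii) holds for all $t\in\cP$.

\subsubsection*{Step 2: the equations}

Suppose that the pairs have been chosen up to index $n\ge n_0$. Put $S_n^n=X_{u_n}(x_n,\cdot)$, and define by descending induction
$$S_{j-1}^n=X_{c_j}\big(\xi(U_j,S_j^n),\,\cdot\,\big),\qquad n_0<j\le n.$$
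For the four auxiliary indices $j<n_0$, put $U_j=U_{\pi_j}$ and $S_j^n=X_{u_j}(x_j,\cdot)$. In all cases $S^n_j(y)$ has the form $X_{u_j}(x,y)$, with $x\in D'$ depending on $(y,t)$. So the functions
$$\Delta_j^n=\Delta_j(U_j,S_j^n)$$
are holomorphic on $\cP$, and any four consecutive ones satisfy \eqref{eq:jac}.

By \eqref{eq:sigma}, $\|S_n^{n+1}-S_n^n\|\le e^{-L_n}$. By (ii), passing from $j$ to $j-1$ multiplies such a difference by at most $Ce^{-L_{j-1}}<1$. Since $1+1/\beta>1.7$, we obtain
\begin{equation}\label{eq:change}
\|\Delta_n^{n+1}-\Delta_n^n\|\le Ce^{-L_n},\qquad\|\Delta_j^{n+1}-\Delta_j^n\|\le Ce^{-1.7L_n}\quad(j<n).
\end{equation}
The same bounds hold for $S_j^{n+1}-S_j^n$.

\subsubsection*{Step 3: the induction}

We prove the following assertions for $n\ge n_0$, with a constant $C_1$ independent of $n$ and $n_0$.
\begin{enumerate}
\item[I($n$)] $\Delta_j^n(t_n)=0$ for $n-4\le j\le n-1$.
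\item[II($n$)] $|t_j-t_{j-1}|\le C_1e^{-L_{j-1}}$ for $j\le n$.
\item[III($n$)] $|\Delta_n^n(t_n)|\le e^{-L_n}$.
\end{enumerate}
For $n=n_0$ they follow from the choice of the pairs and \eqref{eq:U}. Assume that they hold for $n$.

\medskip
\noindent\emph{Choice of the next pairs.} The coarse pair $n-3$ is tight at $t_{n-4}$. By II($n$) and \eqref{eq:beta},
$$|t_n-t_{n-4}|\le Ce^{-L_{n-3}/\beta}\le\sigma(\hat u_{n-3})^{1+2\varepsilon}.$$
By Property 1 this pair is loose at $t_n$. Repeated use of Property 2 at $t_n$ gives the coarse pair $n+1$ and then the fine pair $n+1$. This defines $c_{n+1}$ and the functions $\Delta_j^{n+1}$.

\medskip
\noindent\emph{Proof of I($n+1$) and II($n+1$).} By I($n$), III($n$) and \eqref{eq:change}, the four functions $\Delta_{n-3}^{n+1},\dots,\Delta_n^{n+1}$ are $O(e^{-L_n})$ at $t_n$, with a constant that does not involve $C_1$. By \eqref{eq:jac} and the contraction principle, they have a common real zero $t_{n+1}$ with $|t_{n+1}-t_n|\le C_1e^{-L_n}$. For large $n_0$ all these parameters stay close to $t^*$, and hence in $\cP_1$.

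\medskip
\noindent\emph{Proof of III($n+1$).} This is the fifth equation, and no parameter is left to solve it. Consider
$$F=\Delta_{n+1}^{n+1}-\Delta_{n-3}^{n+1}.$$
The two terms belong to the same fold. Moreover, the fine pairs $n+1$ and $n-3$ are both refinements of the coarse pair $n-3$. By \eqref{eq:close} and \eqref{eq:U}, we get $\|F\|\le Ce^{-0.74L_{n-3}}$ on the complex polydisk $\cP$. By Cauchy's estimates, the same bound holds for $dF$ on $\cP_1$.

At $t_n$, the first term of $F$ is $O(e^{-2L_{n+1}})$, by \eqref{eq:U} and the choice of $x_{n+1}$. The second term is $O(e^{-1.7L_n})$, by I($n$) and \eqref{eq:change}. At $t_{n+1}$ the second term vanishes. Hence
\begin{align*}
|\Delta_{n+1}^{n+1}(t_{n+1})|=|F(t_{n+1})|&\le|F(t_n)|+Ce^{-0.74L_{n-3}}\,|t_{n+1}-t_n|\\
&\le Ce^{-1.7L_n}+Ce^{-(0.74+\beta^3)L_{n-3}}.
\end{align*}
By the last inequality in \eqref{eq:beta}, this is at most $e^{-L_{n+1}}$ when $n_0$ is large. The induction is complete.

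\subsubsection*{Step 4: passing to the limit}

By II, the parameters $t_n$ converge to a real parameter $t_\infty$, and $|t_\infty-t_n|\le Ce^{-L_n}$. By Step 2, for each $j\ge n_0$ the graphs $S_j^n$ converge to a graph $S_j$. Put $\xi_j=\xi(U_j,S_j)$. Then $S_j=X_{c_{j+1}}(\xi_{j+1},\cdot)$.

Finally, I($j+4$) gives $\Delta_j^{j+4}(t_{j+4})=0$. At $t_\infty$ we therefore have
$$|\Delta_j(U_j,S_j)|\le\sum_{n\ge j+4}\|\Delta_j^{n+1}-\Delta_j^n\|+C|t_\infty-t_{j+4}|\le Ce^{-L_{j+4}}.$$
This proves (i), and with it Proposition \ref{prop:select} and Theorem \ref{thm:main}. \hfill$\square$

\end{document}
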